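\documentclass[11pt]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\half}{\tfrac12}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\tr}{\operatorname{trace}}

\title{The bulk, surface and corner free energies of the eight-vertex solid-on-solid and Andrews--Baxter--Forrester models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate rigorously the four free energies $f_b,f_s,f_s',f_c$ of the eight-vertex solid-on-solid model on a rectangle, and of all its Andrews--Baxter--Forrester restrictions in regime III. The results hold for every anisotropy and every temperature below criticality, with a separate boundary field on each side. The main one is a new closed formula for the corner free energy $f_c$. It is independent of the anisotropy, and near criticality it obeys the Cardy--Peschel law, with $c=1-6/r(r-1)$ for the restricted models and $c=1$ for the unrestricted one.
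\end{abstract}

\noindent\textbf{KEY WORDS:} Statistical mechanics, solvable lattice models, Bethe ansatz, corner free energy

\tableofcontents

\section{Introduction}

In 2012 Vernier and Jacobsen \cite{VJ} used series expansions to conjecture the corner free energies of several Ising, Potts and loop models. These are the constants $f_c$ in the asymptotic form
\begin{equation}\label{form}
\log Z_{MN}\simeq-MNf_b-Mf_s-Nf_s'-f_c
\end{equation}
of the partition function of a non-critical system of $M$ rows and $N$ columns. (We absorb $1/k_BT$ into the free energies.)

Baxter \cite{BaxIsing} derived the Ising formula by the spinor method; see also Hucht \cite{Hucht}. That method is confined to free fermions. For the self-dual Potts model the Bethe ansatz gave him $f_s$ and $f_s'$, but not $f_c$ \cite{BaxPotts}. The obstacle is that $f_c$ depends on an eigenvector of the transfer matrix. The inversion relations suggest that it is independent of the anisotropy, but they leave its value undetermined.

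Here we obtain all four free energies for the solid-on-solid (SOS) form of the eight-vertex model \cite{Bax73}, and for the models of Andrews, Baxter and Forrester (ABF) \cite{ABF} in regime III. The latter have heights $1,\dots,r-1$. The case $r=4$ is the Ising model and $r=5$ is the interacting hard-square model. The temperature enters through a nome $q$, which increases from $0$ to $1$ as $T$ increases from $0$ to $T_c$. When the boundary heights are all $1$, our result is
\begin{equation}\label{simple}
-f_c=\sum_{m=1}^\infty\frac{q^m+4q^{2m}+q^{3m}}{m(1-q^{4m})}\,c(q^m),\qquad
c(q)=\frac{(1-q^{r-3})(1-q^{r+2})}{(1-q^{r-1})(1-q^r)} .
\end{equation}
Note that $c(1)=1-6/r(r-1)$ is the central charge of the critical model. The general result is the Theorem of section \ref{secfinal}. We know of no published derivation of the corner free energy of a non-critical model that is not free-fermion, and of no earlier conjecture for the ABF models with $r>4$.

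As in section 4 of \cite{BaxIsing}, we interpret (\ref{form}) by letting first $M$ and then $N$ become large. The opposite order gives the same answer. We do not treat the simultaneous limit. No analyticity assumption, and no hypothesis on the Bethe roots, is made.

Our boundary weights are those of Behrend, Pearce and O'Brien \cite{BPO}. Surface free energies of the ABF models have been obtained from inversion relations \cite{ZB,OP}, and Miwa and Weston \cite{MW} treated the half-plane by vertex operators. The bulk free energies go back to \cite{book,ABF}.

Our eigenvectors are reflected versions \cite{Sklyanin} of the weight functions of \cite{FTV}. That open chains have two families of them is known \cite{Yang}. We express the required sums as determinants by the recursive method of Korepin and Izergin \cite{Korepin,Izergin}. One is the determinant of Tsuchiya and Filali \cite{Tsuchiya,Filali}, which arises as a scalar product much as in \cite{KM}. The other gives an elliptic form of Kuperberg's UU-turn formula \cite{Kuperberg}. We then prove a Szeg\H{o}-type limit theorem for these determinants. It starts from the idea, used for the XXZ chain in \cite{IKMT,AKT}, of dividing by an elliptic Cauchy determinant. The largest eigenvalue is identified by continuation from low temperature, as in \cite{DGHMT}.

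\section{The partition function}

Fix $0<q<1$, $r>1$ and an anisotropy parameter $0<u<1$. Set
\[
p=q^r,\qquad P=p/q,\qquad w=q^u,\qquad y=u/2,\qquad \zeta=q^{1/2-y},
\]
\[
\theta_p(z)=\prod_{n\ge0}(1-p^nz)(1-p^{n+1}/z),\qquad [t]=q^{-t/2}\theta_p(q^t),\qquad [s;t]=[s+t][s-t].
\]
The function $[t]$ is odd, with quasi-periods $r$ and $2\pi i/\log q$. We use two standard facts. A non-zero entire function with the multipliers of $[t-t_1]\cdots[t-t_n]$ has $n$ zeros in a period cell, with sum $\sum t_j$ modulo periods. An even entire function with the multipliers of $[t]^{2n}$, which we call \emph{even of order $2n$}, is determined by its values at $n+1$ generic points.

\subsection{The weights}

Let $\mathcal L$ be the square lattice of $M$ rows and $N$ columns. Place a height on each of its $MN$ sites and $(M-1)(N-1)$ plaquettes, and give the outside region the fixed height $a$. The height of a site must differ by $\pm1$ from that of each region adjoining it. Each site or plaquette of height $h$ has weight $[h]$.

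Each edge of $\mathcal L$ defines a \emph{face}, whose corners are its two end sites and the two adjoining regions. If the left and right heights are $h,h'$ and the lower and upper ones are $k,k'$, the face has weight
\begin{equation}\label{weights}
\frac{[h\pm u]}{[h][k]}\ \ (h=h',\ k=k'=h\pm1),\qquad
\frac{[u]}{[1][h]}\ \ (k\ne k'),\qquad
\frac{[1-u]}{[1][k]}\ \ (h\ne h').
\end{equation}
These are the weights of \cite{Bax73,ABF} in conjugate modulus form.

Number the left, top, right and bottom sides $i=1,2,3,4$. Put $A=q^a$ and
\begin{equation}\label{defK}
K_i(t)=\theta_p(b_iq^t)\,\theta_p(b_i'q^t),\qquad b_ib_i'=p/A,\qquad |b_i|,|b_i'|<q^{1/2},
\end{equation}
where $b_i,b_i'$ are real or complex conjugate. A site on side $i$ of height $a\pm1$ has the extra weight $K_i(\pm y)$ if $i=1,3$, and $K_i(\pm(\half-y))$ if $i=2,4$. Corner sites have two such factors. We consider two cases:
\begin{itemize}
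\item[(R)] $r\ge4$ and $1\le a\le r-2$ are integers, and all heights lie in $\{1,\dots,r-1\}$;
\item[(U)] $r>1$ is real, $-1<A<-P$, and heights range over $a+\mathbb Z$.
\end{itemize}
In the ground state all sites have height $a+1$ and all plaquettes have height $a$. Its weight is
\begin{equation}\label{Z0}
Z_0=[a]\,\Lambda_0^M\Big(\frac{[a+1]K_2(\half-y)K_4(\half-y)}{[a+u]}\Big)^{N},\qquad
\Lambda_0=K_1(y)K_3(y)\frac{[a+u]^N[a+1-u]^{N-1}}{[a]^N[a+1]^{N-1}}.
\end{equation}
We define $Z_{MN}$ to be the sum of the weights of all configurations, divided by $Z_0$. In both cases every term is positive, so $Z_{MN}\ge1$.

Case (R) includes the usual fixed boundary condition for each ordered phase. Freezing everything outside $\mathcal L$ in the ground state amounts to taking $b_1=b_3=q^{1-y}$ and $b_2=b_4=q^{1/2+y}$.

If $b_i=q^\xi$, then $K=K_i$ is proportional to $[\xi+t][a+\xi-t]$, which is even of order two in $t-a/2$. Interpolation therefore gives
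\begin{equation}\label{add}
[s-t][a-s-t]K(x)=[x-t][a-x-t]K(s)-[x-s][a-x-s]K(t).
\end{equation}

\subsection{Transfer matrices}

Consider paths $h=(h_0,\dots,h_\ell)$ with steps $\pm1$, $h_0=a$ and $h_\ell$ fixed. For functions on paths put
\[
(\phi,\psi)=\sum_h\omega(h)\phi(h)\psi(h),\qquad \omega(h)=[h_1]\cdots[h_\ell].
\]
Let $X_j(t)$ multiply $\psi(h)$ by $[1-t]/[1]$ if $h_{j-1}\ne h_{j+1}$. If $h_{j-1}=h_{j+1}=k$, write $\psi_\pm$ for the components with $h_j=k\pm1$ and let
\begin{equation}\label{defX}
(X_j(t)\psi)_\pm=\frac{[k\pm t]}{[k]}\psi_\pm+\frac{[t][k\mp1]}{[1][k]}\psi_\mp .
\end{equation}
This matrix is symmetric for our bilinear form. The addition formula $[k;t][1]^2-[k;1][t]^2=[1;t][k]^2$ gives $X_j(t)X_j(-t)=[1;t]/[1]^2$.

Now take $\ell=2N$ and $h_\ell=a$. Let $\mathbf K_1$ multiply by $K_1(\pm y)$ when $h_1=a\pm1$, and $\mathbf K_3$ by $K_3(\pm y)$ when $h_{\ell-1}=a\pm1$. Put
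\[
V_1=X_1(u)X_3(u)\cdots X_{2N-1}(u),\qquad V_2=\mathbf K_1\mathbf K_3X_2(u)X_4(u)\cdots X_{2N-2}(u).
\]
For $i=2,4$ let $B_i(h)$ vanish unless all $h_{2j}=a$. In that case it is the product over $j$ of the factors $K_i(\pm(\half-y))$, where $h_{2j-1}=a\pm1$. Then
\begin{equation}\label{ZT}
Z_0Z_{MN}=[a]^{1-2N}\big(B_2,(V_2V_1)^{M-1}V_2B_4\big).
\end{equation}
The matrix $V_2V_1$ is non-negative and irreducible, with positive diagonal. By the Perron--Frobenius theorem there are $\Lambda_N,C_N>0$ such that
\begin{equation}\label{PF}
Z_{MN}\sim C_N\Lambda_N^M\qquad(M\to\infty),
\end{equation}
with relative error exponentially small in $M$. We have to find $\Lambda_N$ and $C_N$ for large $N$.

\section{The eigenvectors and their overlaps}

In this section the heights are unrestricted, and $a$ is any complex number for which no $[h]$ vanishes. Let a path have $n$ down steps, ending at positions $j_1<\dots<j_n$. For variables $v_1,\dots,v_n$ and $x_1,\dots,x_\ell$ define
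\begin{multline}\label{Psi}
\Psi_h(v;x)=\sum\ \prod_{i<k}\frac{[v_k+1;v_i]}{[v_k;v_i]}\ \prod_{i=1}^n\Big\{\frac{K_1(v_i+\half)}{[-2v_i]}\,[v_i-x_{j_i}+h_{j_i}+\half]\\
\times\prod_{j=1}^\ell[\half-v_i-x_j]\prod_{j<j_i}[\half-v_i+x_j]\prod_{j>j_i}[\half+v_i-x_j]\Big\}.
\end{multline}
The sum is over the $2^nn!$ permutations and negations of the $v_i$. Put $\psi(x)=\Psi/\omega$ and
\[
Q(t)=\prod_i[t;v_i],\qquad U(v)=\frac{K_1(\half+v)K_3(-\half-v)\,Q(v+1)}{[2v+1]\prod_j[v+\half;x_j]} .
\]
The Bethe equations are
\begin{equation}\label{BAE}
U(v_i)=U(-v_i),\qquad i=1,\dots,n .
\end{equation}
We only use solutions for which the denominators above, and the $K_3(-\half\pm v_i)$, are non-zero.

\begin{lemma}\label{exch}
(i) If $t=x_{j+1}-x_j$, then $X_j(t)\psi(x)$ equals $[1-t]/[1]$ times $\psi$ with $x_j$ and $x_{j+1}$ interchanged.

(ii) $\mathbf K_1\psi(y,\dots)=K_1(y)\,\psi(-y,\dots)$.

(iii) If $h_\ell=a$ and (\ref{BAE}) holds, then $Q(\half-y)\,\mathbf K_3\psi(\dots,-y)=K_3(-y)\,Q(\half+y)\,\psi(\dots,y)$.
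\end{lemma}

\begin{proof}
(i) Call the two variables $x,x'$. Down steps at positions other than $j,j+1$ contribute factors symmetric in $x,x'$. This settles the case of two up steps.

Suppose exactly one of the two steps is down, with variable $v$, and $h_{j\pm1}=k$. The remaining factors are
\[
\Psi_+=[\half-v+x][v-x'+k+\half],\qquad \Psi_-=[v-x+k-\half][\half+v-x'] .
\]
We need $[1][k\pm t]\Psi_\pm+[t][k\pm1]\Psi_\mp=[k][1-t]\Psi_\pm|_{x\leftrightarrow x'}$. In $v$, each term has two zeros, with sum $x+x'-k$. The equation holds by inspection at $v=x+\half$ and $v=x'-\half$, so it holds identically.

If both steps are down, with variables $v,v'$ and $h_j=k$, the factor is
\[
T(x,x')=[v-x+k+\half][\half+v-x'][\half-v'+x][v'-x'+k-\half].
\]
Counting zeros in $x$ and then setting $x=v'-\half$ gives
\[
T(x,x')-T(x',x)=-[k][1+v-v'][x-x'][x+x'-v-v'-k].
\]
After multiplication by $[v'+1;v]/[v';v]$ this is antisymmetric in $v,v'$, so it cancels in the sum.

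(ii) If $h_1=a+1$, then $\Psi_h$ is even in $x_1$. If $h_1=a-1$, pair the terms with $v_1=\pm v$. Apart from a common factor even in $x_1$, they add up to
\[
\sum_\pm K_1(\half\pm v)\,[\pm v-x_1+a-\half][\half\mp v-x_1]/[\mp2v]=[a-1]K_1(x_1),
\]
by (\ref{add}). So $\Psi_h/K_1(x_1)$ is even in $x_1$, as required.

(iii) If $h_{\ell-1}=a-1$, then $x_\ell$ enters $\Psi_h$ only through the factor $Q(\half-x_\ell)$. If $h_{\ell-1}=a+1$, pair the terms with $v_n=\pm v$. By (\ref{BAE}), apart from a factor unchanged by negating $x_\ell$, they add up to
\[
Q(\half-x_\ell)\sum_\pm K_3(\pm v-\half)\,[\pm v+\half+x_\ell][\pm v+\half+a-x_\ell]/[\pm2v].
\]
By (\ref{add}) the last sum is $[a+1]K_3(x_\ell)$, and (iii) follows.
\end{proof}

Negating all heights leaves (\ref{defX}) unchanged, and $K_i(-t)$ satisfies (\ref{add}) with $a$ negated. We therefore get a second vector $\tilde\psi=\tilde\Psi/\omega$ by evaluating (\ref{Psi}) on the path $-h$, with variables $\tilde v$ and with every $K_i(t)$ replaced by $K_i(-t)$. It obeys the corresponding form of Lemma \ref{exch}.

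Take $n=N$ and $x^0=(-y,y,\dots,-y,y)$, and suppose both sets of Bethe equations hold. By Lemma \ref{exch}, $V_1$ takes $\psi(x^0)$ to a multiple of $\psi(-x^0)$, and $V_2$ takes it back. So $\psi(x^0)$ is a right eigenvector of $V_2V_1$ (or zero), with eigenvalue $\Lambda_0\Lambda$, where
\begin{equation}\label{Lam}
\Lambda=\frac{[1-u]^{2N-1}[a]^N[a+1]^{N-1}}{[1]^{2N-1}[a+u]^N[a+1-u]^{N-1}}\;\frac{K_3(-y)\,Q(\half+y)}{K_3(y)\,Q(\half-y)} .
\end{equation}
Similarly $(\tilde\psi(-x^0),\cdot\,)$ is a left eigenvector (or zero), with eigenvalue $\Lambda_0\tilde\Lambda$, say.

Put $\Delta(v,x)=[\half+x;v][\half-x;v]$, $\mathcal V(v)=\prod_{i<k}[v_k;v_i]$, and define
\begin{align}
D_n(v;x)&=\frac{\prod_{i,j}\Delta(v_i,x_j)}{\mathcal V(v)\mathcal V(x)}\det_{i,j\le n}\frac1{\Delta(v_i,x_j)},\label{defD}\\
I_n(g;v;x)&=\frac{\prod_{i,j}\Delta(v_i,x_j)}{\mathcal V(v)\mathcal V(x)}\det_{i,j\le n}\left\{\frac1{[1][2x_j]}\Big(\frac{g(x_j)}{[\half-x_j;v_i]}-\frac{g(-x_j)}{[\half+x_j;v_i]}\Big)\right\}.\label{defI}
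\end{align}
Both are symmetric and even in the $v_i$ and in the $x_j$, and are defined by continuity when arguments coincide. We omit $x$ when every $x_j=\pm y$. In Appendix A we prove the following.

\begin{lemma}\label{dets}
Let $g(t)=K_1(t)K_2(\half-t)$ and $\tilde g(t)=K_1(-t)K_4(t-\half)$. For arbitrary $v,\tilde v$,
\begin{align*}
(\tilde\psi(-x^0),\psi(x^0))&=\big(-K_1(y)K_1(-y)\big)^ND_{2N}(v,\tilde v),\\
(B_2,\psi(x^0))&=\big([a][1][1-u]\big)^ND_N(v)\,I_N(g;v),\\
(B_4,\tilde\psi(x^0))&=\big(-[a][1][1-u]\big)^ND_N(\tilde v)\,I_N(\tilde g;\tilde v).
\end{align*}
\end{lemma}

Suppose the two eigenvectors belong to the same simple eigenvalue. Since $V_2\tilde\psi(-x^0)=\Lambda_0\Lambda([1]/[1-u])^N\tilde\psi(x^0)$, it follows from (\ref{Z0}) and (\ref{ZT}) that this eigenvalue contributes $\Lambda^ME/D_{2N}(v,\tilde v)$ to $Z_{MN}$, where
\begin{equation}\label{defE}
E=\left(\frac{[1]^3[1-u][a+u]}{[a+1]K_1(y)K_1(-y)K_2(\half-y)K_4(\half-y)}\right)^{\!N}D_N(v)D_N(\tilde v)I_N(g;v)I_N(\tilde g;\tilde v).
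\end{equation}

\section{The limit of $M$ large}

We use a shorthand for series. If $F$ is a rational function of $q^{1/2},p^{1/2},w^{1/2},A,b_i,b_i',z$, let $F_m$ be the result of raising all these variables to the power $m$. For this or any other sequence write
\[
\cS[F]=\sum_{m=1}^\infty F_m/m,\qquad \widehat F_m=F_{2m}.
\]
Sequences are multiplied term by term. For example, $\log\theta_p(z)=-\cS[(z+p/z)/(1-p)]$ for $p<|z|<1$. Define
\[
\alpha=A-q,\quad\alpha'=1-Aq,\quad\eta=\zeta+\frac q\zeta,\quad k=\frac{q-P}{1-p},\quad\sigma_i=\frac{b_i+b_i'}{q^{1/2}(1-p)} .
\]
Then $1+k=(1+q)(1-P)/(1-p)$. By (\ref{defK}) the four sequences $\sigma_i$ decay exponentially, and
\begin{equation}\label{logK}
\log K_i(t)=-\cS[q^{1/2}\sigma_i(z+A/z)],\qquad z=q^t,\quad|\mathrm{Re}\,t|\le\half .
\end{equation}

By the \emph{cooling path} we mean the parameter values obtained by decreasing $q$ to $0$ while keeping fixed $r$, $u$, the phases of $A$ and $b_i$, and the ratios $\log|A|/\log q$ and $\log|b_i|/\log q$. All our conditions are preserved along it. In case (R), for small $q$, we also allow $a$ to be replaced by $a+\epsilon$, with $|\epsilon\log q|\le1$ and the $b_i$ unchanged.

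\subsection{Solution of the Bethe equations}

Put $z_i=q^{v_i}$ and $s_m=\sum_i(z_i^m+z_i^{-m})$. If $z=q^v$ and the $z_i$ are near the unit circle, then expanding the logarithms gives
\begin{equation}\label{defa}
\fa(z):=\frac{U(v)}{U(-v)}=z^{2N+2}\exp\cS[(Y-ks)(z-1/z)].
\end{equation}
Here $Y=2N(1+k)\eta/(1+q)+\alpha\sigma_1+\alpha'\sigma_3$, except that $2k_{m/2}$ is added to $Y_m$ when $m$ is even. Define $s^*$ by $(1+k_m)s^*_m=Y_m-1-(-1)^m$. Explicitly,
\begin{equation}\label{sstar}
s^*=\frac{2N\eta}{1+q}+\frac{\alpha\sigma_1+\alpha'\sigma_3}{1+k}+s^\circ,\qquad
\widehat{s^\circ}=-\frac{2(1-q)(1+p)}{(1+q^2)(1-P)},
\end{equation}
with $s_m^\circ=0$ for odd $m$. The equations for $\tilde v$ and its power sums $\tilde s$ are the same, with $\sigma_1$ and $\sigma_3$ interchanged.

\begin{lemma}\label{roots}
Fix $\lambda<1$ sufficiently close to $1$. For all large $N$ the equations (\ref{BAE}) have a solution that is analytic along the whole cooling path, and in $\epsilon$. The $2N$ numbers $z_i^{\pm1}$ are distinct and tend uniformly to the unit circle as $N\to\infty$. Moreover $s_m=s_m^*+O(m\lambda^{-m}e^{-\gamma N})$ for some $\gamma>0$.
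\end{lemma}

\begin{proof}
The function
\begin{equation}\label{Bl}
\cB(z)=z\,\frac{\theta_{q^2}(\zeta/z)\,\theta_{q^2}(q/\zeta z)}{\theta_{q^2}(\zeta z)\,\theta_{q^2}(qz/\zeta)}
\end{equation}
equals $z\exp\cS[\eta(z-1/z)/(1+q)]$ for $\zeta<|z|<1/\zeta$. It is analytic for $q\le|z|\le1$, is unchanged by $z\to q/z$, and has modulus one on the unit circle. By the maximum principle $|\cB|<1$ for $q<|z|<1$, and $z\cB'/\cB>0$ for $|z|=1$. These inequalities persist at $q=0$, where $\cB=z$. By compactness, the estimates below are uniform in the parameters.

Choose $\lambda$ so that $\zeta^m$, $P^m$ and the $m$th terms of the $\sigma_i$ are $O(\lambda^{3m})$. Let $\delta$ be any sequence with $\|\delta\|:=\sup_m\lambda^m|\delta_m|/m\le1$, and define $\fa$ by the series in (\ref{defa}) with $s=s^*+\delta$. Then $\fa=z^2\cB^{2N}e^{O(1)}$ in the annulus $\lambda\le|z|\le1/\lambda$. In particular $\fa=O(e^{-\gamma N})$ on $|z|=\lambda$.

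Since $\fa(1/z)=1/\fa(z)$, the argument principle shows that $1-\fa$ has $2N+2$ zeros in the annulus. They tend to the unit circle. There $z\fa'/\fa=2Nz\cB'/\cB+O(1)\ne0$, so they are simple. They consist of $\pm1$ and $N$ inverse pairs. Integrating $z^m\,d\log(1-\fa)$ round the annulus shows that the sum of their $m$th powers is
\[
Y_m-k_ms_m+\mathcal E_m(\delta),\qquad \mathcal E_m(\delta)=\frac m{2\pi i}\oint_{|z|=\lambda}(z^m-z^{-m})\log(1-\fa)\frac{dz}z .
\]
The $N$ pairs therefore have power sums $s_m$, and so solve (\ref{BAE}), provided $\delta=\mathcal E(\delta)/(1+k)$. The right side has norm and Lipschitz constant $O(e^{-\gamma N})$. Iteration converges uniformly to a fixed point, which is therefore analytic in the parameters.
\end{proof}

\subsection{The largest eigenvalue}

\begin{lemma}\label{ident}
In cases (R) and (U), for all large $N$, the solutions of Lemma \ref{roots} give $\Lambda_N=\Lambda$ and $C_N\,D_{2N}(v,\tilde v)=E$.
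\end{lemma}

\begin{proof}
Fix $N$ and move along the cooling path. In case (R), work at first with the unrestricted model with boundary height $a+\epsilon$, where $|\epsilon\log q|=1$.

Let $G(t)$ be the continuous piecewise linear function that equals $t$ on $[0,r]$ and whose slope increases by $2$ at each multiple of $r$. As $q\to0$, each bracket $[t]$ in (\ref{weights}) has exact order $q^{-G(\mathrm{Re}\,t)/2}$. Assign to each face the power $u/2$ of the weights $[h]$ of its left and right corners, and the power $(1-u)/2$ of those of the other two. This is a diagonal similarity transformation of $V_2V_1/\Lambda_0$. The three kinds of face in (\ref{weights}) now have order $q^{e/2}$, where (taking real parts of heights) $e$ is respectively
\[
(1-u)G(h)+uG(h\pm1)-G(h\pm u),\qquad(1-u)\big(1-\half\nabla G(h)\big),\qquad u\big(1-\half\nabla G(k)\big).
\]
Here $\nabla G(h)=G(h+1)-2G(h)+G(h-1)$. The first exponent is non-negative by convexity, and is zero in the ground state. The other two are non-negative, and are positive unless the repeated height is a multiple of $r$. A site on side 1 or 3 retains a factor $[h]^{u/2}K_i(\pm y)$. As $K_i(\pm y)\to1$, this suppresses the height $a-1$ by a positive power of $q$.

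Now $0<\mathrm{Re}\,a<r-1$. Reading a double row of faces from the left, the first departure from the ground state therefore costs a positive power of $q$. So the transformed matrix $V_2V_1/\Lambda_0$ tends to the projector on the ground-state path. Also $\Lambda,\tilde\Lambda\to1$, because the powers of $w$ cancel in (\ref{Lam}) and each $\theta_p$ tends to one. For small $q$ it follows that
\begin{equation}\label{small}
D_{2N}(v,\tilde v)\,Z_{MN}=E\Lambda^M+O(2^{-M})\qquad(M\to\infty).
\end{equation}
This also holds if one of the eigenvectors is zero, since then $D_{2N}=E=0$ by Lemma \ref{dets}.

In case (R) the error is uniform on the circle $|\epsilon\log q|=1$. We show in Appendix C that the unrestricted $Z_{MN}$ is analytic at $\epsilon=0$, where it equals the restricted $Z_{MN}$. It has no other possible pole in the disc. By the maximum principle, (\ref{small}) holds for the restricted model.

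Since $Z_{MN}\ge1$ and $\Lambda$ is near $1$, (\ref{small}) and (\ref{PF}) give $C_ND_{2N}=E$, and also $\Lambda_N=\Lambda$ wherever $D_{2N}\ne0$. All these quantities are analytic along the cooling path, the Perron--Frobenius eigenvalue being simple. By (\ref{Dasy}) below, whose proof does not use the present lemma, $D_{2N}\ne0$ at the original $q$ when $N$ is large. Its zeros are therefore isolated, and both identities extend to the whole path.
\end{proof}

\section{The free energies as elliptic-type sums}

\subsection{The determinants for $N$ large}

Define
\[
d=\frac{q-p}{(1-q)(1-p)},\qquad e=\frac{q+p}{2(1+q)(1-p)},\qquad
\log\tau(R)=\cS\Big[\frac q{1-q^2}-\frac{R^2}{2d}-\frac{(1-q)(1+p)\widehat R}{2(q-p)}\Big],
\]
\begin{equation}\label{Om}
\Omega_n(s)=q^{-3n^2/4}\left(\frac{q^{1/2}\theta_{q^2}(w)^2\,\theta_p(w)}{w\,\theta_q(w)[1]^2[u]^2}\right)^{\!n/2}\exp\cS\Big[-\frac d2\Big(s^2+\frac{n^2\eta^2}q\Big)+\frac{nk\eta s}{1-q}+e\widehat s\,\Big].
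\end{equation}
The following limit theorem is proved in Appendix B.

\begin{lemma}\label{Szego}
As a function of $z=q^{1/2-t}$, let $g(t)$ be analytic for $z\ne0$. Suppose that $g=\chi\rho$ near $q^{1/2}\le|z|\le1$, where
\[
\log\chi=\cS[L(z+q/z)],\qquad\log\rho=\cS[R(z+1/z)],
\]
and $L_m$, $q^{-m/2}R_m$ decay exponentially. Suppose that as $n\to\infty$ the points $z_1,\dots,z_n$ tend uniformly to the unit circle, and $s_m/n\to2\eta_m/(1+q^m)$ for each $m$. Then for some $\gamma>0$
\[
I_n(g;v)=\chi(\zeta)^n\,\tau(R)\,\Omega_n(s)\exp\cS[Rs]\,\big(1+O(e^{-\gamma n})\big).
\]
\end{lemma}

For $g=\rho=\theta_p(p^{1/2}z)\theta_p(p^{1/2}/z)$, interpolation in $v_i$ shows that the matrix entry in (\ref{defI}) is $\rho(z_i)/\Delta(v_i,x_j)$. Here $R=-2p^{1/2}/(1-p)$, so
\begin{equation}\label{Dasy}
D_n(v)=\Omega_n(s)\exp\cS\Big[\frac q{1-q^2}-\frac{P(1-q)}{(1-p)(1-P)}\Big]\big(1+O(e^{-\gamma n})\big).
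\end{equation}
By (\ref{logK}), the functions $g,\tilde g$ of Lemma \ref{dets} satisfy the hypotheses, with
\begin{align*}
(1-q)L&=-q^{1/2}(1-A)\sigma_2-\alpha\sigma_1,&(1-q)R&=-q^{1/2}\alpha\sigma_2-q(1-A)\sigma_1,\\
(1-q)\tilde L&=q^{1/2}(1-A)\sigma_4-\alpha'\sigma_1,&(1-q)\tilde R&=-q^{1/2}\alpha'\sigma_4+q(1-A)\sigma_1 .
\end{align*}
By Lemma \ref{roots}, the hypotheses on the points hold for $v$, for $\tilde v$ and for their union.

\subsection{Collecting the terms}

From (\ref{Lam}),
\begin{multline}\label{logLam}
\log\Lambda=\cS\Big[\frac{1-w}{1-p}\Big\{(N-1)\Big(\frac{Aq}w-\frac PA\Big)-(2N-1)\Big(\frac qw-P\Big)-N\Big(A-\frac p{Aw}\Big)\Big\}\\
+\Big(\zeta-\frac q\zeta\Big)\Big\{\frac{1-P}{1-p}\,s-(1-A)\sigma_3\Big\}\Big].
\end{multline}
The ratio $C_N=E/D_{2N}$ contains the factor $\Omega_N(s)^2\Omega_N(\tilde s)^2/\Omega_{2N}(s+\tilde s)$. In it the powers $q^{-3n^2/4}$ cancel, and the exponentials in (\ref{Om}) combine exactly to
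\[
\exp\cS\big[-\half d(s-\tilde s)^2+e(\widehat s+\widehat{\tilde s})\big].
\]
By Lemma \ref{roots} we may now substitute (\ref{sstar}) everywhere, with error $O(e^{-\gamma N})$. Both $\log\Lambda$ and $\log C_N$ then become linear in $N$. The coefficient of $N$ in $\log C_N$ is
\begin{equation}\label{Npart}
\log\frac{\theta_p(q)\theta_p(q/w)\theta_p(Aw)\theta_{q^2}(w)\,\chi(\zeta)\tilde\chi(\zeta)}{\theta_p(w)\theta_p(Aq)\theta_{q^2}(qw)K_1(y)K_1(-y)K_2(\half-y)K_4(\half-y)}+\cS\Big[\frac{2\eta(R+\tilde R)}{1+q}+\frac{4e\widehat\eta}{1+q^2}\Big].
\end{equation}
The constant term is $\cS[F^{(2)}+F^{(1)}+F^{(0)}]$, where we group the terms by their degree in the $\sigma_i$:
\begin{align*}
F^{(2)}&=-\frac{R^2+\tilde R^2}{2d}+\frac{R(\alpha\sigma_1+\alpha'\sigma_3)+\tilde R(\alpha\sigma_3+\alpha'\sigma_1)}{1+k}-\frac d2\,\frac{(\alpha-\alpha')^2(\sigma_1-\sigma_3)^2}{(1+k)^2}\\
&=-\frac{1-p}{1-P}\Big\{\frac{q(1-A)^2(\sigma_1^2+\sigma_3^2)+\alpha^2\sigma_2^2+\alpha'^2\sigma_4^2}{2(1-q)}+\frac{q^{1/2}\alpha\alpha'(\sigma_1+\sigma_3)(\sigma_2+\sigma_4)}{1-q^2}\Big\},\\
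F^{(1)}&=\Big(\frac{\widehat{s^\circ}}2-\frac{(1-q)(1+p)}{2(q-p)}\Big)\big(\widehat R+\widehat{\tilde R}\big)+\frac{e(\widehat\alpha+\widehat{\alpha'})(\widehat\sigma_1+\widehat\sigma_3)}{1+\widehat k}\\
&=\frac{1+p}{2(1-P)(1+q^2)}\Big\{q(1-q)(1+A^2)(\widehat\sigma_1+\widehat\sigma_3)+(1+q)(\widehat\alpha\,\widehat\sigma_2+\widehat{\alpha'}\,\widehat\sigma_4)\Big\},\\
F^{(0)}&=\frac{3q}{1-q^2}-\frac{P(1-q)}{(1-p)(1-P)}+2e\widehat{s^\circ}.
\end{align*}
Finally we use
\begin{equation}\label{last}
q(1-p)^2\sigma_i^2=b_i^2+b_i'^2+2p/A,\qquad q(1-p^2)\widehat\sigma_i=b_i^2+b_i'^2 .
\end{equation}
The coefficient of $b_i^2+b_i'^2$ then comes out the same for all four sides, although they entered the calculation in different ways.

\subsection{Final results}\label{secfinal}

Simplifying (\ref{logLam})--(\ref{last}) and using Lemma \ref{ident}, we have proved the following.

\begin{theorem}
Consider case (R) or (U), with any $0<q<1$, any $0<u<1$, and boundary weights (\ref{defK}). There is $\gamma>0$ such that the constants in (\ref{PF}) satisfy
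\[
\log\Lambda_N=-Nf_b-f_s+O(e^{-\gamma N}),\qquad\log C_N=-Nf_s'-f_c+O(e^{-\gamma N}).
\]
With $\beta_i=b_i+b_i'$, the free energies are
\begin{align}
-f_b&=\cS\Big[\frac{(1-w)(1-q/w)}{1-p}\Big\{\frac{2(q+P)}{1+q}-A-\frac PA\Big\}\Big],\label{fb}\\
-f_s&=\cS\Big[\frac{1-w}{1-p}\Big\{(1-A)\Big(\frac qw+\frac PA\Big)-\frac{(1-q)(q+p)(1+w)}{w(1+q^2)}+\frac{(A-q)(\beta_1+\beta_3)}{w^{1/2}(1+q)}\Big\}\Big],\label{fs}\\
-f_c&=\cS\Big[\frac{q+4q^2+q^3}{1-q^4}\;\frac{(1-p/q^3)(1-pq^2)}{(1-p)(1-P)}+\frac{(A-q)(1-Aq)}{(1-q)(1-p)(1-P)}\,\Xi\Big],\label{fc}
\end{align}
where
\[
\Xi=\sum_{i=1}^4\frac{b_i^2+b_i'^2}{1+q^2}-\frac{(\beta_1+\beta_3)(\beta_2+\beta_4)}{q^{1/2}(1+q)}+\frac{p(1+q)^2}{Aq^2}.
\]
The free energy $f_s'$ is obtained from $f_s$ by replacing $w$ by $q/w$ and $\beta_1+\beta_3$ by $\beta_2+\beta_4$. In particular $f_c$ does not depend on $u$.
\end{theorem}

Rotating the lattice through $90^\circ$ replaces $u$ by $1-u$ and permutes the sides cyclically. The formulae respect this symmetry, so the two orders of limits agree.

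\section{The corner free energy}

When $a=1$ we have $A=q$, and (\ref{fc}) reduces to (\ref{simple}). There are three simple checks. For $r=3$ the model has only one configuration, and (\ref{simple}) vanishes. As $r\to\infty$ we have $c(q)\to1$, and (\ref{simple}) becomes the series conjectured in \cite{VJ} for the self-dual Potts model with $q+2+q^{-1}$ states.

The third check is the Ising model with free boundaries, for which $r=4$, $a=2$, $b_i=-1$ and $b_i'=-q^2$. This lies outside the range (\ref{defK}), but the series (\ref{fc}) still converges. Its summand is $F-\half\widehat F$, where
\[
F=\frac{4q^{1/2}(1+q^2)}{(1+q)^2(1-q)}-\frac{2q}{1-q^2},
\]
so it equals the sum of $F_m/m$ over odd $m$. This is the result of \cite{BaxIsing}, apart from the term $\log2$ there, which counts the two coexisting phases.

Baxter noticed that the four Ising summands satisfy $S_1S_4=S_2S_3$, and hoped that this might determine $f_c$ more generally. Regard $p,A,w,b_i$ as independent of $q$. Our four summands then have simple poles at $q=-1$. Their residues satisfy his relation once the term $1/(2+2q)$, which involves no other parameter, is removed from the corner summand.

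\subsection*{The eight-vertex model}

The vertex--face correspondence \cite{Bax73} provides vectors $\phi_{h,h'}(x)\in\mathbb C^2$ with the following property. The map $h\mapsto\bigotimes_j\phi_{h_{j-1},h_j}(x_j)$ carries $X_j(x_{j+1}-x_j)$ to the eight-vertex matrix, the variables $x_j,x_{j+1}$ being interchanged. For generic values of a free parameter, each of the pairs $\phi_{h,h\pm1}(x)$ and $\phi_{h\pm1,h}(x)$ is a basis.

Hence $\mathbf K_1$ and $\mathbf K_3$ become $2\times2$ matrices acting on the end arrows, and $B_4$ becomes a product of two-arrow vectors. Since the four vectors $\phi_{a,h}\otimes\phi_{h,h'}$ form a basis, $(B_2,\cdot\,)$ likewise comes from a product of two-arrow covectors. So case (U) is an eight-vertex model on the medial lattice of $\mathcal L$, with particular local boundary weights, which need not be positive. The $x^2$ and $q$ of \cite[\S10.8]{book} are our $q$ and $p$, so the bulk weights range over the whole principal regime.

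\section{Critical behaviour}

Put $q=e^{-t}$ and $\xi=e^{\pi^2/t}$. Up to a constant factor, $\xi$ is the correlation length near criticality, as calculated in \cite{book,OP}. Let $t\to0$, keeping fixed the same quantities as on the cooling path, with all $b_i$ real.

\begin{corollary}
In case (R), let $\nu$ be the number of corners at which the two adjoining $b_i$ have opposite signs. Then
\begin{equation}\label{CP}
\frac{-f_c}{\log\xi}\longrightarrow\frac c4-2\nu h,\qquad c=1-\frac6{r(r-1)},\qquad h=\frac{a^2-1}{4r(r-1)} .
\end{equation}
In case (U), with the same $b_i$ on all sides, the limit is $1/4$.
\end{corollary}

\begin{proof}
The $m$th summand in (\ref{fc}) depends only on $x=mt$ and the parity of $m$, and decays exponentially as $x\to\infty$. We check that it behaves as $c_m/x$ when $x\to0$. Dominated convergence then gives $-tf_c\to\sum c_m/m^2$.

The first term in (\ref{fc}) contributes $3c/2$ to $c_m$. In case (R) the coefficient of $\Xi$ behaves as $-4h/x$, while $\Xi$ tends to $4\nu$ for odd $m$ and to $0$ for even $m$. This gives (\ref{CP}).

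In case (U) the term in $\Xi$ again contributes nothing for even $m$. For odd $m$ we have $A^m\to-1$ and $\Xi\sim-3x^2$, while the coefficient of $\Xi$ behaves as $-4/(r(r-1)x^3)$. The limit is therefore $c/4+3/(2r(r-1))=1/4$.
\end{proof}

Cardy and Peschel \cite{CP} predict that a right-angled corner of a critical system of size $L$ contributes $(c/16)\log L$ to $\log Z$. A boundary-changing operator of weight $h$ at the corner adds $-2h\log L$. Vernier and Jacobsen \cite{VJ} argued that $L$ should be replaced by $\xi$ off criticality. The Corollary confirms this for every unitary minimal model, $h$ being the Kac weight $h_{a,a}$, and with $c=1$ for the unrestricted model.

\section{Summary}

We have written the amplitude $C_N$ of the largest eigenvalue exactly in terms of five elliptic determinants, and evaluated these with exponentially small error. This gives the corner free energy (\ref{fc}) of the eight-vertex SOS and ABF models throughout the ordered regime, together with the bulk and surface free energies. It is independent of the anisotropy, as Baxter's inversion argument suggests, and its divergence at criticality gives the central charge.

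Two extensions remain. Boundary parameters with $q^{1/2}\le|b_i|\le1$ would require Bethe roots off the unit circle. Letting $M$ and $N$ tend to infinity together would require a bound on the second eigenvalue.

\appendix

\section{The determinant formulae}

We prove Lemma \ref{dets}. Multiplying (\ref{Psi}) by $\mathcal V(v)\prod_i[2v_i]$ gives an entire function, odd and antisymmetric in the $v_i$. Hence the apparent poles cancel. Since $h_{j_i}=a+j_i-2i$, every term has the multipliers of $[v_i]^{2\ell-2}$. So $\Psi_h$ is even of order $2\ell-2$ in each $v_i$.

Let $h'$ be $h$ without its last step. If that step is up, then
\begin{equation}\label{R1}
\Psi_h=Q(\half-x_\ell)\,\Psi_{h'} ,
\end{equation}
which vanishes at $v_n=x_\ell-\half$. If it is down and $v_n=x_\ell-\half$, only the terms with $+v_n$ in the last place survive, and
\begin{equation}\label{R2}
\Psi_h=[h_\ell]K_1(x_\ell)\prod_{j<\ell}[x_\ell-1;x_j]\prod_{i<n}[x_\ell+\half;v_i]\ \Psi_{h'} .
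\end{equation}
The functions $D_n$ and $I_n$ are even of orders $2n-2$ and $2n$ in each $v_i$. At $v_n=x_n-\half$ only the last diagonal entry of each determinant has a pole, so
\begin{equation}\label{R3}
D_n=\prod_{j<n}[x_n-1;x_j]\prod_{i<n}[x_n+\half;v_i]\ D_{n-1}.
\end{equation}
The same holds for $I_n$, with an extra factor $g(x_n)$.

\subsection{The scalar product}

For paths with $n$ down steps and $\tilde n=\ell-n$ up steps we claim that
\[
(\tilde\psi(-x),\psi(x))=(-1)^{\tilde n}\prod_jK_1(x_j)\ D_\ell(v,\tilde v;x).
\]
The left side is symmetric in the $x_j$, by Lemma \ref{exch}(i) and the symmetry and inversion properties of $X_j$. Use induction on $\ell$. If $n>0$, the two sides agree at $v_n=x_\ell-\half$, by (\ref{R2}) for $\Psi$, (\ref{R1}) for $\tilde\Psi$, and (\ref{R3}). By symmetry they agree at all $\ell$ points $v_n=x_j-\half$, which suffices. If $n=0$, use the points $\tilde v_{\tilde n}=-x_j-\half$ instead. The factor $[-h_\ell]$ in (\ref{R2}) then supplies the sign.

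\subsection{The boundary overlap}

Replace $y$ by $y_j$ in the $j$th factor of $B_2$ and in the $j$th pair of entries of $x^0$. Call the resulting overlap $O(y_1,\dots,y_N)$, and write $K=K_2$. Let $B(y)$ be the two-step vector with components $K(\pm(\half-y))$.

By (\ref{add}), $[1]X_1(2y)B(-y)=[1+2y]B(y)$. Together with Lemma \ref{exch}(i), this shows that $O/[1-2y_j]$ is even in $y_j$.

Next, on four-step paths from $a$ to $a$ we have the reflection equation
\[
X_1(y'-y)X_2(y+y')\,B(y)\otimes B(y')=X_3(y'-y)X_2(y+y')\,B(y')\otimes B(y).
\]
Indeed, the components with $h_1=h_3$ agree term by term. By (\ref{add}), those with $h_1\ne h_3$ all equal $[1-2y]K(\half-y')K(y'-\half)/[1]$. Pairing this equation with $\psi(\dots,-y',-y,y,y',\dots)$ shows that $O$ is symmetric in the $y_j$.

At $v_N=y_N-\half$, apply (\ref{R2}) and then (\ref{R1}). This reduces $N$ by one and produces the factor
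\[
[a][1][1-2y_N]\,g(y_N)\prod_{j<N}[y_N-1;y_j]^2\prod_{i<N}[y_N+\half;v_i]^2 .
\]
By (\ref{R3}), the expression $D_NI_N\prod_j[a][1][1-2y_j]$ has the same recursion and the same symmetries. By induction it agrees with $O$ at the $2N$ points $v_N=\pm y_j-\half$. Both are even of order $4N-2$, so they are equal. The formula for $B_4$ follows by negating the heights. \qed

\section{The limit theorem}

We prove Lemma \ref{Szego}. Since $\chi(z)=\chi(q/z)$, the factor $\chi$ comes out of each column of (\ref{defI}), and we may take $g=\rho$. The function $\rho=g/\chi$ is analytic near $q\le|z|\le1$, and so by symmetry near $q\le|z|\le1/q$. Its Laurent coefficients thus satisfy $\rho_j=O((\kappa q)^{|j|})$. Here and below $\kappa$ denotes some constant less than one.

\subsection{Reduction to a fixed operator}

Let $\ell^2_\lambda$ be the space of sequences $(c_m)_{m\ge1}$ with $\sum|c_m|^2\lambda^{2m}<\infty$, and let $\mathbf e_m$ be its coordinate vectors. We identify a sequence with either of the functions $\sum c_mH_m$ and $\sum c_mF_m$ on the circle $|z|=\lambda$, where in this appendix
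\[
H_m=z^m-(q/z)^m,\qquad F_1=z,\qquad F_m=z^m+p^{m-1}z^{2-m}\quad(m\ge2).
\]
Functions $H$ of the first kind are negated by $z\to q/z$. For functions $F$ of the second kind, $F/z$ is unchanged by $z\to p/z$.

Let $J$ map a Laurent series $\sum f_mz^m$ to the sequence $(f_m-f_{-m})_{m\ge1}$, and let $J_q,J_p$ be its restrictions to the two kinds. Put $\cD_\rho F(z)=\rho(z)F(z)-\rho(q/z)F(q/z)$. Then
\begin{equation}\label{mats}
J_qH_m=(1+q^m)\mathbf e_m,\qquad J_pF_m=\mathbf e_m-p^{m-1}\mathbf e_{m-2},\qquad\cD_1F_m=H_m-qP^{m-1}H_{m-2},
\end{equation}
the terms with suffix $m-2$ being absent for $m\le2$. The $(j,m)$ entry of $\cD_\rho$ is
\[
\rho_{j-m}+p^{m-1}\rho_{j+m-2}-q^{-j}(\rho_{j+m}+p^{m-1}\rho_{j-m+2}),
\]
the terms in $p^{m-1}$ being absent for $m=1$.

If $f(z)=f(1/z)$, let $\cM(f)$ be the matrix $(f_{j-m}-f_{j+m})$. It is multiplicative in $f$, and has the eigenvector $(z_i^m-z_i^{-m})_m$ with eigenvalue $f(z_i)$. Define
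\[
\cA=\cD_\rho\,J_p^{-1}\cM(1/\rho)\,J_q .
\]
Up to entries of size $O(\kappa^{j+m})$, the four factors are Toeplitz matrices with the analytic symbols $\rho,1,1/\rho,1$. Hence $\cA=1+\mathcal K$ with $\mathcal K_{jm}=O(\kappa^{j+m})$. Fix $\lambda$ with $\max(\kappa,\zeta)<\lambda<1$. Then $\mathcal K$ is trace class from $\ell^2_\lambda$ to $\ell^2_1$.

Now consider
\[
C_p(z,z')=\frac z{\theta_p(zz')\theta_p(z/z')},\qquad C_q(z,z')=\frac{z\,\theta_{q^2}(q/z^2)}{\theta_q(zz')\theta_q(z/z')} .
\]
For large $n$ the function $C_q(\cdot,z_i)$ is of the first kind and $C_p(\cdot,z_i)$ is of the second. Both are unchanged by $z\to1/z$, and their only poles in $\lambda\le|z|\le1/\lambda$ are at $z_i^{\pm1}$. By the residue theorem $J$ maps both to multiples of $(z_i^m-z_i^{-m})_m$. The multiple for $C_p$ is that for $C_q$ times the ratio of residues
\[
\nu_i=\frac{\theta_{q^2}(z_i^2)}{\theta_p(z_i^2)}\prod_{m\ge1}\frac{(1-q^m)^2}{(1-p^m)^2}.
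\]
Therefore
\begin{equation}\label{key}
\cD_\rho C_p(\cdot,z_i)=\nu_i\,\rho(z_i)\,\cA\,C_q(\cdot,z_i).
\end{equation}
At $z=\zeta_j:=q^{1/2-x_j}$, the left side is $[1][2x_j]$ times the matrix entry in (\ref{defI}).

Take the $z_i$ and $\zeta_j$ to be generic for the moment. Let $\Pi H$ be the linear combination of the $C_q(\cdot,z_i)$ that agrees with $H$ at $\zeta_1,\dots,\zeta_n$. Then
\begin{equation}\label{ratio}
\det\big\{\cA C_q(\zeta_j,z_i)\big\}=\det\big\{C_q(\zeta_j,z_i)\big\}\ \det(1+\Pi\mathcal K).
\end{equation}

\subsection{Removing the projector}

Put $W(z)=\prod_i\theta_q(zz_i)\theta_q(z/z_i)\big/\prod_j\theta_q(z\zeta_j)\theta_q(z/\zeta_j)$. For $H\in\ell^2_1$ and $|z|=\lambda<\lambda'<1$ we claim that
\begin{equation}\label{Herm}
H(z)-\Pi H(z)=\frac{\prod_m(1-q^m)^2}{2\pi i}\oint_{|z'|=\lambda'}\frac{W(z')}{W(z)}H(z')\,C_q(z,z')\,\theta_{q^2}(z'^2)\frac{dz'}{z'^2}.
\end{equation}
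The differential is invariant under $z'\to q/z'$. Integrating round $q/\lambda'<|z'|<\lambda'$ therefore shows that the right side is the sum of the residues at $z$ and at the $\zeta_j$. The first is $H(z)$. The others are multiples of $C_q(z,\zeta_j)/W(z)$, which by partial fractions is a combination of the $C_q(z,z_i)$. The right side also vanishes at each $z=\zeta_j$. This proves (\ref{Herm}). By continuity we may now allow coincidences and set every $\zeta_j=\zeta$.

For $\zeta<|z|<1$ and $n$ large, expanding the logarithms gives
\[
\frac1n\log|W|=\log\frac\zeta{|z|}+\mathrm{Re}\,\cS\Big[\frac{\eta(z+1/z)-(s/n)(z+q/z)}{1-q}\Big].
\]
By our hypotheses this tends to $\log\zeta-\log|\cB|$, uniformly on circles, with $\cB$ as in (\ref{Bl}). Choose $\lambda'$ so near to one that $\min_{|z|=\lambda'}|\cB|>\max_{|z|=\lambda}|\cB|$. Then (\ref{Herm}) shows that $1-\Pi$ has norm $O(e^{-\gamma n})$ from $\ell_1^2$ to $\ell^2_\lambda$. Hence
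\begin{equation}\label{conv}
\det(1+\Pi\mathcal K)=\det\cA+O(e^{-\gamma n}).
\end{equation}

\subsection{The Cauchy determinant}

Let a suffix $q$ on $[\,\cdot\,]$ or $\mathcal V$ mean that $\theta_p$ is replaced by $\theta_q$. Up to factors depending on $t$ or $v$ alone, $[t;v]_q$ is a difference $\wp(t)-\wp(v)$. Cauchy's formula and the identity $[1-t]_q=q^{t-1/2}[t]_q$ therefore give
\[
\det\{C_q(\zeta_j,z_i)\}=\prod_j\theta_{q^2}(q^{2x_j})\prod_{j<l}q^{x_j+x_l-1/2}\ \frac{\mathcal V_q(v)\mathcal V_q(x)}{\prod_{i,j}[\half-x_j;v_i]_q}.
\]
As all $x_j\to y$, the factors that we need are
\begin{align*}
\log(\mathcal V_q(v)/\mathcal V(v))&=-\half\cS[d(s^2-\widehat s-2n)],\\
\log(\mathcal V_q(x)/\mathcal V(x))&=-\half\cS[d(n^2\eta^2/q-2n)]+\half n\log(\theta_p(w)/\theta_q(w)),\\
\sum_i\log\nu_i&=\cS[(e-\half d)\widehat s-2nd],\\
\sum_{i,j}\log\big(\Delta(v_i,x_j)/[\half-x_j;v_i]_q\big)&=n^2\log(\zeta/q)+\cS[nk\eta s/(1-q)].
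\end{align*}
With (\ref{key}) and (\ref{ratio}), these give exactly $I_n(\rho;v)=\Omega_n(s)\exp\cS[Rs]\,\det(1+\Pi\mathcal K)$. In view of (\ref{conv}), it remains to show that $\det\cA=\tau(R)$, which is non-zero.

\subsection{The determinant of $\cA$}

We now work in $\ell^2_\lambda$ with $\lambda=q^{1/2}$. We shall see that $\mathcal K$ is trace class there too. The determinant is the sum of the principal minors of $\mathcal K$, so it is the same in both spaces. Near $|z|=q^{1/2}$ we have $\log\rho=\varphi_1+\varphi_2$, where
\[
\varphi_1=\cS\Big[\frac{1-p}{q-p}R\,(z+q/z)\Big],\qquad\varphi_2=-\cS\Big[\frac{1-q}{q-p}R\,(z+p/z)\Big].
\]
Let $T_1$ be multiplication by $\varphi_1$ on functions of the first kind, $T_2$ multiplication by $\varphi_2$ on those of the second, and $T_3=-\cM(\log\rho)$. Then
\[
\cA=e^{T_1}\cD_1e^{T_2}J_p^{-1}e^{T_3}J_q .
\]
Each $T_i$ is a Toeplitz matrix plus a trace class matrix, and the three symbols add up to zero. So $\mathcal K$ is trace class, and by (\ref{mats})
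\[
\det\cA=\prod_m(1+q^m)\ \det(e^{T_1}e^{T_2}e^{T_3}).
\]

We use two results from \cite{Ehrhardt}, valid for bounded operators $S,T$. If $ST-TS$ is trace class, then $\det(e^Se^Te^{-S-T})=\exp\half\tr(ST-TS)$. If $S+T$ is trace class, then $\det(e^Se^T)=\exp\tr(S+T)$. Thus
\[
\log\det(e^{T_1}e^{T_2}e^{T_3})=\tr(T_1+T_2+T_3)+\half\tr(T_1T_2-T_2T_1).
\]
Write $\varphi_{i,m}$ for the coefficient of $z^m$ in $\varphi_i$. The non-Toeplitz parts of $T_1,T_2,T_3$ have traces $-\sum q^m\varphi_{1,2m}$, $\sum p^m\varphi_{2,2m}$ and $\half\cS[\widehat R]$, the sums being over $m\ge1$. These add up to $-\cS[(1-q)(1+p)\widehat R/(2(q-p))]$. Only the Toeplitz parts contribute to the trace of the commutator, which is
\[
\sum_{m\ge1}m(\varphi_{1,-m}\varphi_{2,m}-\varphi_{1,m}\varphi_{2,-m})=-\cS[R^2/d].
\]
Since $\sum_m\log(1+q^m)=\cS[q/(1-q^2)]$, we obtain $\det\cA=\tau(R)$. \qed

\section{Restricting the heights}

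Let $r$ and $a$ be as in case (R). We show that as $\epsilon\to0$ the unrestricted $Z_{MN}$ with boundary height $a+\epsilon$ tends to the restricted one.

Replacing $[t]$ by $q^{t^2/2r}[t]$ everywhere, including in $K_i\propto[\xi+t][a+\xi-t]$, multiplies all configuration weights by the same factor. (Share out the weights $[h]$ as in the proof of Lemma \ref{ident}, with $G(t)=t^2$. The three kinds of face then receive equal factors, as do the two boundary heights.) We may therefore suppose that $[t+r]=-[t]$.

Write the heights as $n+\epsilon$ with $n$ an integer, and let $\bar n\in[0,r]$ be the distance from $n$ to $2r\mathbb Z$. Call a site or plaquette a \emph{wall point} if $\bar n$ is $0$ or $r$. The configurations without wall points are the restricted ones. It is enough to fix all the $\bar n$, with at least one wall point, and show that the corresponding configurations have total weight $O(\epsilon)$.

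Join two wall points when they are opposite corners of a face. This gives a plane graph with $n_0$ vertices, $n_1$ edges, $n_2$ bounded regions and $n_0-n_1+n_2$ components. In each region $\mathcal R$ we have $n\equiv\sigma_{\mathcal R}\bar n\pmod{2r}$ for a single sign $\sigma_{\mathcal R}$. The sign is $+1$ in the unbounded region. Every choice of the other signs arises from exactly one configuration.

Each wall point has weight $\epsilon$ times an analytic function of $\epsilon$. Each other point of $\mathcal R$, and each face in $\mathcal R$ not cut by an edge of the graph, has weight $\sigma_{\mathcal R}$ times an analytic function of $\sigma_{\mathcal R}\epsilon$. The boundary weights do not depend on the signs.

Consider a face that is cut by an edge, with signs $\sigma,\sigma'$ on its two sides. By (\ref{weights}) its weight is $f(\sigma\epsilon)/[\epsilon]$ if $\sigma=\sigma'$, and $f(0)/[\epsilon]$ otherwise, for some analytic $f$. The numerator can be written $f_0+f_1\epsilon(\sigma+\sigma')+f_2\epsilon^2\sigma\sigma'$, with $f_0,f_1,f_2$ analytic in $\epsilon$.

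For a bounded region, the number of its points minus the number of its uncut faces is its Euler characteristic $e(\mathcal R)$. Indeed each uncut face has four sides in the region, each half face has two, and each side is shared by two of these. The weight of the configuration is therefore
\[
\epsilon^{n_0-n_1}\prod_{\mathcal R}\sigma_{\mathcal R}^{\,e(\mathcal R)}
\]
times an analytic function of $\epsilon$ and the $\sigma_{\mathcal R}\epsilon$. Summing over the signs gives a further factor $\epsilon$ for each simply connected bounded region, since for these $e(\mathcal R)=1$.

The order in $\epsilon$ is thus at least the number of components minus the number of bounded regions with holes. Each component is immediately surrounded by exactly one region. Every bounded region with a hole surrounds at least one component, and so does the unbounded region. The order is therefore at least one. \qed

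\end{document}
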